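# On the failure of Gevrey relaxation in self-gravitating shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Gevrey theory of nonlinear Landau damping on the torus does not extend to the radial gravitational Vlasov–Poisson system around a point mass. Near every stable Gevrey shell, and also near vacuum, we construct arbitrarily small Gevrey perturbations whose force still varies by $\exp(-(\log T)^{A_*})$ after time $T$ and has arbitrarily large Gevrey norm. The mechanism is a cascade of echoes between pericentres and apocentres. It is driven by a holonomy of the period function, which vanishes for the Kepler potential and is created by every nontrivial shell. A variant of the Hadžić–Schrecker foliation removes all competing interactions.

**Contents.** 1. Introduction. 2. Action-angle variables and the linearised flow. 3. Holonomy of the period function. 4. Wave packets. 5. Echoes between turning points. 6. The nonlinear cascade. A. The period of very eccentric orbits.

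## 1. Introduction

Stars orbiting a heavy central body are expected to relax without collisions, because neighbouring orbits have different periods [LB]. Hadžić and Schrecker [HS] proved this for the linearised radial dynamics around small polytropic shells. Their decay rate is polynomial and improves without limit with the regularity of the data and of the steady state.

For plasmas on the torus, Gevrey regularity is enough to pass from linear to nonlinear damping. All small Gevrey perturbations of a Penrose-stable equilibrium obey a uniform stretched-exponential bound on the field, and the field stays small in a Gevrey norm [MV, BMM, GNR, IPWW]. Chaturvedi and Luk [CL, §1] raised the analogous problem for Gevrey data in a Kepler potential. We prove that both of these conclusions fail there, in every Gevrey class.

The distribution function $f(t,r,w,L)$ depends on the radius $r$, the radial velocity $w$ and the squared angular momentum $L$. After absorbing a factor $4\pi^2$ into $f$, it solves

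$$
\partial_tf+w\partial_rf-\Big(\frac M{r^2}-\frac L{r^3}+F[f]\Big)\partial_wf=0,\qquad F[f](t,r)=\frac1{r^2}\int_{\{r'<r\}}f\,dr'dw\,dL, \tag{1.1}
$$

where $M>0$ is the point mass. We write $\|g\|_{s,\rho}=\sup_\alpha\rho^{|\alpha|}(\alpha!)^{-s}\|\partial^\alpha g\|_\infty$, and $g\in G^s$ if this is finite for some $\rho>0$.

### 1.1. Steady states

A *shell* is a nonzero steady state $f_*=\varphi(E,L)\ge0$ of class $G^2$, with $\varphi$ smooth and with compact support in $\{E<0,\ L>0\}$. Here

$$
E=\tfrac12w^2+\Psi_L(r),\qquad \Psi_L=\frac L{2r^2}-\frac Mr+U_*,\qquad U_*'=F[f_*],\quad U_*(\infty)=0 .
$$

Let $[R_-,R_+]$ be the smallest interval containing its spatial support. An orbit of $\Psi_L$ is *crossing* if its pericentre $p$ and apocentre $a$ satisfy $p<R_-$ and $a>R_+$.

We call a shell *stable* if its linear response grows at most polynomially in time (Definition 2.1). By Lemma 2.2, this holds for shells of any mass with $\partial_E\varphi\le0$. It also holds for a family of arbitrarily small shells near any bound, non-circular Kepler orbit.

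### 1.2. Main result

**Theorem 1.1.** *There is an absolute constant $A_*$ with the following property. Let $f_*$ be a stable shell. Let $0\le\psi\in G^2$ have compact support in $\{E<0,\ L>0\}$ and equal $1$ near some crossing orbit. Then there are $C>0$ and $0<r_1<r_2$ such that, for every large $T$, there is an entire function $h$ on $\mathbb C^3$ with*

$$
h\ge0\ \text{ on }\mathbb R^3,\qquad \sup_{|\operatorname{Im}z|\le\log T}|h(z)|\le T^{-1},
$$

*for which the solution of (1.1) with datum $f_*+\psi h$ exists up to two times $t,t'\in[T,CT]$ at which its force $F$ satisfies*

$$
\|F(t)-F(t')\|_\infty\ge e^{-(\log T)^{A_*}} . \tag{1.2}
$$

*Moreover, for all $s>1$ and $\rho>0$ there is $c>0$, independent of $T$, such that on $[r_1,r_2]$*

$$
\|F(t)\|_{s,\rho}+\|F(t')\|_{s,\rho}\ge c\exp\big(cT^{1/s}-(\log T)^{A_*}\big). \tag{1.3}
$$

By Cauchy's estimates, $\|\psi h\|_{s,\rho}\le CT^{-1}\|\psi\|_{s,\rho}$ for large $T$. The perturbation therefore tends to zero in every Gevrey norm that is finite on the cutoff.

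**Corollary 1.2 (Small data).** *Let $\mathcal U$ be a nonempty open set of energy–momentum pairs of bound, non-circular Kepler orbits. Let $s>1$ and $\rho,\varepsilon_0>0$. For every large $T$ there is a datum $f_0\ge0$, supported on the orbits in $\mathcal U$, with $\|f_0\|_{s,\rho}\le\varepsilon_0$, for which (1.2) and (1.3) hold.*

*In particular, there are no constants $C,\delta>0$ such that every such datum satisfies $\|F(t)-F_\infty\|_\infty\le Ce^{-t^\delta}$ for all $t\geq 0$ and some $F_\infty$.*

**Remark 1.3.** The datum depends on $T$. The theorem rules out uniform stretched-exponential rates and uniform Gevrey bounds. It does not produce a single slowly decaying solution, and it does not exclude polynomial rates. We leave both questions open.

The closest earlier results are positive and concern finite regularity and finite times. Chaturvedi and Luk [CL] proved phase mixing for (1.1), for data of size $\varepsilon$, up to time $\varepsilon^{-1}|\log\varepsilon|^{-2}$. Eo [Eo] reached the echo time scale for the Einstein–Vlasov system near Schwarzschild. Faou, Rousset and Seetohul [FRS] reached times of order $\varepsilon^{-1}$ near inhomogeneous states of the HMF model, and remarked that it is unclear whether analyticity would help further.

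Echoes were discovered in plasmas [GOM] and have recently been studied in galactic discs [Ch]. Bedrossian [Be] used chains of echoes to show that the theorem of [MV] fails in Sobolev spaces. That obstruction disappears in Gevrey-3 [IPWW], whereas ours persists in all Gevrey classes.

### 1.3. Strategy of the proof

The force at radius $R$ is an integral over orbits, and its kernel has a square-root singularity on the orbits that turn at $R$. The key idea we take from [HS] is to foliate the action space so that the frequency varies along the leaves while this singularity stays fixed. One can then integrate by parts arbitrarily often. A related integration by parts in $L$ appears in [CL].

*Two radii.* A nonlinear interaction involves two radii, one where a star is pushed and one where the resulting force is measured. If the apocentre is far from both, we vary it and keep the pericentre fixed, which freezes both singularities. The same works with the roles exchanged. The only configuration left is that in which the two radii are the two turning points of one orbit. In that configuration a force oscillating rapidly in $r$ at one turning point produces, at a later time, an echo at the other.

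*Holonomy.* Such an echo multiplies the radial wave number by $-\Theta_a/\Theta_p$ or its inverse, where $\Theta(p,a)$ is the logarithm of the period. For the Kepler potential this ratio is $-1$. In the potential of a shell, four echoes $p_1\to a_1\to p_2\to a_2\to p_1$ can multiply the wave number and the time by a factor larger than one.

*The cascade.* Each echo costs a power of $T$ in amplitude. After $J\asymp\log T$ echoes, a packet of wave number $(\log T)^{C}$ has reached time $T$ with amplitude at least $e^{-C(\log T)^2}$. We give each echo its own group of stars, with its own turning points, so that only one ordering of the interactions survives.

*The nonlinear flow.* The cascade is a $J$-linear term of the data-to-solution map, which we isolate by averaging over signs. Disproving estimates through Taylor coefficients of this map is familiar from dispersive equations [Bo, BT]. Here the order of the coefficient grows with $T$.

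**Plan of the paper.** Section 2 introduces coordinates and linear bounds. Section 3 computes the holonomy. Section 4 constructs wave packets, and Section 5 analyses one echo. Theorem 1.1 and Corollary 1.2 are proved in Section 6.

## 2. Action-angle variables and the linearised flow

### 2.1. Turning point coordinates

Let $\mathsf m(r)=r^2U_*'(r)$. The function $r^3\Psi_L'=r(M+\mathsf m)-L$ has positive derivative. Hence $\Psi_L$ has exactly one critical point, a nondegenerate minimum, and all orbits with $E<0$ and $L>0$ are periodic.

Let $\Phi_t$ be the flow of $\mathcal T=w\partial_r-\Psi_L'\partial_w$. We denote the period by $\mathsf T$ and set $\omega=2\pi/\mathsf T$ and $\Theta=\log\mathsf T$. The angle $\theta\in\mathbb R/2\pi\mathbb Z$ vanishes at the pericentre. Thus $\mathcal T=\omega\partial_\theta$ and $dr\,dw\,dL=\omega^{-1}d\theta\,dE\,dL$.

For $r\le R_-$ we have $U_*=-U_0$ with $U_0>0$. For $r\ge R_+$ we have $U_*-M/r=-M_+/r$, where $M_+=M+\mathsf m(\infty)$. The equations $\Psi_L(p)=\Psi_L(a)=E$ therefore give $E$ and $L$ as rational functions of

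$$
(p,a)\in\mathcal O=(0,R_-)\times(R_+,\infty).
$$

These pairs are analytic coordinates on the set of crossing orbits. A subscript $E$ always denotes a derivative at fixed $L$. In particular $e_E=1/\Psi_L'(e)$ for a turning point $e\in\{p,a\}$.

On a crossing orbit, $w^2=(r-p)(a-r)Q(r,p,a)$ with $Q>0$. The function $Q$ is analytic in $(p,a)$ uniformly in $r$, and jointly analytic for $r\notin[R_-,R_+]$. Put

$$
\vartheta(r,p,a)=\omega\int_p^r\frac{dr'}{|w|},
$$

extended by $0$ for $r<p$ and by $\pi$ for $r>a$. Substituting $r'=e\pm u^2$ near each turning point gives the following facts, locally uniformly on $\mathcal O$.

**(A1)** $\Theta$ is analytic. Near a turning point $e$ with angle $\theta_e\in\{0,\pi\}$, the functions $|w|$ and $|\vartheta-\theta_e|$ are $|r-e|^{1/2}$ times analytic functions of $(r,p,a)$. At $r=e$ these analytic factors equal $(2|\Psi_L'(e)|)^{1/2}$ and $\omega(2/|\Psi_L'(e)|)^{1/2}$. The derivative $\theta_w=\partial_w\theta$ is even in $w$, analytic in $(r,p,a)$, and equal to $-\omega e_E$ at $r=e$.

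**(A2)** Away from apocentres, $(u,p,a)$ with $u=\operatorname{sgn}(w)\sqrt{r-p}$ are smooth coordinates, and $\theta\in(-\pi,\pi)$. If $r\le a-\varrho$, then $\theta$, $\partial_u\theta$, $w$ and $\theta_w$ extend holomorphically in $a$ to a disc of radius $c\varrho$. On this disc $\theta$ is bounded and the others are $O(\varrho^{-C})$. The same holds with $p$ and $a$ exchanged.

**(A3)** If $r$ is at distance at least $\varrho$ from both turning points, then $\vartheta$ extends holomorphically in $(p,a)$ to a polydisc of radius $c\varrho$, with gradient $O(\varrho^{-1/2})$. This extension includes the variable $r$ when $r$ stays away from $[R_-,R_+]$.

Property (A2) is our version of the foliation of [HS]: changing $a$ at fixed $(u,p)$ changes the frequency but not the radius.

Integration in $\theta$ gives the Green's function formula used in [HS]. For $m\neq0$,

$$
F[H(p,a)e^{im\theta}](R)=\frac2{mR^2}\int H\,\sin\big(m\vartheta(R,p,a)\big)\frac{dE\,dL}\omega. \tag{2.1}
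$$

### 2.2. The linear response

Define

$$
\mathcal D[v](t)=\int_0^tv(s)\circ\Phi_{s-t}\,ds,\qquad \mathcal K_*S=F\big[\mathcal D[S\,\partial_wf_*]\big].
$$

Note that $\mathcal K_*S$ depends only on the values of $S(t,r)$ for $r\in[R_-,R_+]$.

**Definition 2.1.** The shell is *stable* if there is $C$ such that, for all $T\ge1$, the equation $G=\mathcal K_*(G+S)$ implies $\|G\|\le CT^C\|S\|$ in $L^2([0,T]\times[R_-,R_+])$.

**Lemma 2.2.** *(a) Every shell with $\partial_E\varphi\le0$ is stable.*

*(b) Let $1<s\le2$. In every neighbourhood of a bound, non-circular Kepler orbit there are stable shells $f_*^\mu$, $0<\mu\ll1$, with $\|f_*^\mu\|_{s,\rho}=O(\mu)$ for some fixed $\rho>0$.*

*Proof.* (a) By density we may assume $S$ smooth. Let $u=-\mathcal D[w(G+S)]$, so that $G=F[|\varphi_E|u]$. Let $v$ be the integral from $0$ to $t$ of the part of $u$ that is odd in $w$. The even part of $u$ is then $-\mathcal Tv$. With $j=\int|\varphi_E|wv\,dw\,dL$ we obtain

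$$
G=-j/r^2,\qquad \partial_t^2v-\mathcal T^2v-wj/r^2=-wS,
$$

with zero initial data. Norms below are those of $L^2(|\varphi_E|)$.

We use Antonov's inequality $\int j^2r^{-2}dr\le\|\mathcal Tv\|^2$ and recall its standard proof (cf. [GR]). Write $v=Yv_1$ with $Y=rw$. Then

$$
(\mathcal Tv)^2=Y^2(\mathcal Tv_1)^2+\mathcal T(v_1^2Y\mathcal TY)-v_1^2Y\mathcal T^2Y,\qquad
\mathcal T^2Y=-\Big(\frac{\mathsf m'}{r^2}+\frac{M+\mathsf m}{r^3}\Big)Y .
$$

Hence $\|\mathcal Tv\|^2\ge\int|\varphi_E|v^2\mathsf m'r^{-2}$. Since $\mathsf m'=\int|\varphi_E|w^2dw\,dL$, Cauchy–Schwarz gives $j^2\le\mathsf m'\int|\varphi_E|v^2dw\,dL$, and the inequality follows.

The energy $\mathcal E=\|\partial_tv\|^2+\|\mathcal Tv\|^2-\int j^2r^{-2}dr$ therefore dominates $\|\partial_tv\|^2$. It satisfies $\mathcal E'\le C\|S(t)\|_{L^2}\mathcal E^{1/2}$. As $\|G(t)\|_{L^2}\le C\|v(t)\|$, this proves (a).

(b) Let $E_K$ be the Kepler energy. Choose a nonzero $0\le\varphi_0\in G^s$ supported near the given pair $(E_K,L)$, and solve

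$$
(r^2W')'=\mu\iint\varphi_0(E_K+W,L)\,dw\,dL,\qquad W=0\ \text{ for small }r.
$$

Since $W\ge0$, the right-hand side vanishes outside a fixed compact interval, so $W=O(\mu)$. Solutions of ordinary differential equations with $G^s$ right-hand side are $G^s$ jointly in the variable and the parameters [Ko]. Thus $f_*^\mu=\mu\varphi_0(E_K+W,L)$ is a shell of the stated size, with $U_*=W-W(\infty)$. For small $\mu$, its support lies in a fixed region of non-circular orbits on which $|\omega_E|\ge c$.

Let $\widehat{\mathcal K}_*(\lambda)$, $\operatorname{Im}\lambda>0$, be the Fourier–Laplace transform of $\mathcal K_*$. Let $U_m,V_m$ be the Fourier coefficients in $\theta$ of functions $U(r),V(r)$. Then

$$
\int r^2\big(\widehat{\mathcal K}_*(\lambda)U'\big)\overline{V'}\,dr=-2\pi\sum_{m\ne0}\int\frac{\varphi_E\,U_m\overline{V_m}}{\omega-\lambda/m}\,dE\,dL .
$$

Use $(\omega,L)$ as variables. For $b$ supported in a fixed interval, $|\int b(\omega)(\omega-z)^{-1}d\omega|\le C\|b\|_{H^1}$ uniformly in $z\notin\mathbb R$. By Cauchy–Schwarz and Parseval, the right-hand side is bounded by

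$$
C\mu\sum_{m\neq0}\int\|U_m\|_{H^1_\omega}\|V_m\|_{H^1_\omega}dL\le C\mu\|U'\|_{L^2}\|V'\|_{L^2}.
$$

By Plancherel and causality, $\mathcal K_*$ has norm at most $1/2$ on $L^2([0,T]\times[R_-,R_+])$ for small $\mu$. ∎

From now on $f_*$ is stable. Fix a compact invariant set $\Sigma=\{E\le E_1,\ L_1\le L\le L_2\}$, with $E_1<0<L_1$, whose interior contains the supports of $f_*$ and $\psi$. Let $\mathcal Rv$ denote the solution $u$ of the Volterra equation $u=v+\mathcal D[F[u]\partial_wf_*]$.

**Lemma 2.3.** *Let $T$ be large, $\Lambda=\log T$, $T_1\le CT$ and $k\le C\Lambda$. For functions on $[0,T_1]$ supported in $\Sigma$, with $C^k$ norms taken in $(r,w,L)$ uniformly in time,*

$$
\|\mathcal Rv-v\|_\infty\le T^C\sup_{[0,T_1]\times[R_-,R_+]}|F[v]|, \tag{2.2}
$$

$$
\|v\circ\Phi_{-t}\|_{C^k}+\|\mathcal Dv\|_{C^k}+\|\mathcal Rv\|_{C^k}\le e^{C\Lambda^3\log\Lambda}\|v\|_{C^k}. \tag{2.3}
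$$

*Moreover $|D\Phi_t|\le C(1+|t|)$ near $\Sigma$.*

*Proof.* The force $G=F[\mathcal Rv-v]$ solves $G=\mathcal K_*(G+F[v])$, so stability bounds it in $L^2$. Since $\Phi_t$ preserves measure, this bounds $\mathcal Rv-v$ in $L^2$, hence $G$ in $L^\infty$, hence $\mathcal Rv-v$ in $L^\infty$. This proves (2.2).

The period is a smooth function on phase space, including at circular orbits. Indeed, write $\Psi_L-\min\Psi_L=\varpi^2/2$ by the Morse lemma and set $\mathcal E=E-\min\Psi_L$. Then

$$
\mathsf T=\int_0^{2\pi}\frac{dr}{d\varpi}\big(\sqrt{2\mathcal E}\sin\alpha\big)\,d\alpha
$$

is a smooth even function of $\sqrt{\mathcal E}$. Differentiating $\Phi_t(z)=\Phi_{t-i\mathsf T(z)}(z)$, with an integer $i$ that makes $t-i\mathsf T$ bounded, gives the bound on $D\Phi_t$.

Let $B_k\geq 1$ bound the derivatives of $\Phi_t$ of order $k$ for $|t|\le T_1$. The vector field is $G^2$. Faà di Bruno's formula and variation of constants give $B_k\le B\max\prod B_{k_i}$ with $B=e^{C\Lambda\log\Lambda}$. The maximum is over decompositions $k=\sum k_i$ into at least two parts. By induction,

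$$
B_k\le B^{2k-1}\le e^{C\Lambda^2\log\Lambda}.
$$

This bounds the first two terms in (2.3). Since $F$ gains one derivative,

$$
\|\mathcal Rv\|_{C^k}\le\|v\|_{C^k}+e^{C\Lambda^2\log\Lambda}\|\mathcal Rv\|_{C^{k-1}}.
$$

Iterating and using (2.2) proves (2.3). ∎

## 3. Holonomy of the period function

Consider a crossing orbit with $\Theta_p\Theta_a\ne0$. Denote its turning points, in either order, by $e$ and $e'$. The *reflection from $e$ to $e'$* is the linear map $(\xi,P)\mapsto(\xi',P')$ defined by

$$
\xi\,de-P\,d\Theta=\xi'de'-P'd\Theta,\qquad\text{that is,}\qquad \xi'=-\frac{\Theta_{e'}}{\Theta_e}\xi,\quad P'=P-\frac\xi{\Theta_e}. \tag{3.1}
$$

The reflection from $e'$ to $e$ is its inverse. Later, $\xi$ will be the radial wave number of a packet and $P$ the product of its time and its frequency. The strength of an echo will be proportional to

$$
\mathfrak E=\Theta_EP-e_E\,\xi=\Theta_ee_EP'+\Theta_{e'}e'_EP. \tag{3.2}
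$$

The last expression is symmetric in the two ends of the orbit.

Set

$$
Z=\frac{\Theta_{pa}}{\Theta_p\Theta_a},\qquad \mathcal C=\partial_p\partial_a\log\Big|\frac{\Theta_p}{\Theta_a}\Big|=Z_p\Theta_a-Z_a\Theta_p .
$$

In the language of web geometry, $\mathcal C$ is the curvature of the level sets of $p$, $a$ and $\Theta$. For the Kepler potential $\Theta=\frac32\log(p+a)+\text{const}$, so $Z$ is constant and $\mathcal C=0$.

**Lemma 3.1.** *For every shell, $\Theta_p$, $\Theta_a$, $Z_p$, $Z_a$, $Z_E$ and $\mathcal C$ are all nonzero on an open dense subset of $\mathcal O$.*

The proof is given in Appendix A.

**Proposition 3.2.** *Arbitrarily close to any crossing orbit there is a $4$-periodic sequence $\bar R_k$ of four distinct radii, alternately pericentres and apocentres, with the following property. There are $q>1$ and pairs $(\bar\xi_k,\bar P_k)$, with $\bar\xi_0=1$, such that:*

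1. *$(\bar\xi_k,\bar P_k)$ is the reflection of $(\bar\xi_{k-1},\bar P_{k-1})$ from $\bar R_{k-1}$ to $\bar R_k$;*
2. *$q^{-k}(\bar\xi_k,\bar P_k)$ is $4$-periodic;*
3. *at each step $\Theta_p$, $\Theta_a$, $\bar\xi_k$, $\bar P_k$ and $\mathfrak E$ are nonzero;*
4. *any product of $n$ consecutive reflections has norm at most $Cq^n$.*

*Proof.* Choose $(p_1,a_1)$ in the set of Lemma 3.1, and put $p_2=p_1+h_1$ and $a_2=a_1+h_2$. The two reflections $p_1\to a\to p_2$ compose to

$$
\mathsf S(a)(\xi,P)=(\alpha(a)\xi,\ P-\beta(a)\xi),
$$

where

$$
\alpha(a)=\frac{\Theta_a}{\Theta_p}(p_1,a)\,\frac{\Theta_p}{\Theta_a}(p_2,a),\qquad
\beta(a)=\frac1{\Theta_p(p_1,a)}\Big(1-\frac{\Theta_a(p_1,a)}{\Theta_a(p_2,a)}\Big).
$$

We have $\log\alpha=h_1\partial_p\log|\Theta_p/\Theta_a|+O(h_1^2)$ and $\beta=h_1Z+O(h_1^2)$. These expansions can be differentiated in $a$.

The cycle $p_1\to a_1\to p_2\to a_2\to p_1$ acts by $\mathsf S(a_2)^{-1}\mathsf S(a_1)$. This map is triangular, with eigenvalues $1$ and $q^4:=\alpha(a_1)/\alpha(a_2)$. As $h_1,h_2\to0$,

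$$
\log q^4=-h_1h_2(\mathcal C+o(1)).
$$

Choose the signs of $h_1,h_2$ so that $q>1$. The eigenvector for $q^4$ satisfies

$$
\frac P\xi=\frac{q^4\beta(a_2)-\beta(a_1)}{q^4-1}=-\frac{Z_a}{\mathcal C}+o(1).
$$

Normalise $\xi=1$. By (3.1) and (3.2), on each orbit of the first cycle the values of $P$ at the pericentre, of $P$ at the apocentre, and of $\mathfrak E$ tend respectively to

$$
-\frac{Z_a}{\mathcal C},\qquad-\frac{\Theta_aZ_p}{\Theta_p\,\mathcal C},\qquad-\frac{\Theta_aZ_E}{\mathcal C}.
$$

These limits are nonzero, so it suffices to fix small $h_1,h_2$. ∎

We fix such a cycle whose four orbits lie in the interior of $\{\psi=1\}$. From now on, constants may depend on $f_*$, $\psi$ and this cycle, but not on $T$ or on the index of a step.

## 4. Wave packets

### 4.1. Scales and charts

With $\Lambda=\log T$, set

$$
N=\lceil\Lambda^7\rceil,\quad K=\Lambda^5,\quad\kappa=\Lambda^{-6},\quad T_0=\Lambda^{22},\quad\nu=\Lambda^{-32},\quad D=\Lambda^{10},\quad\Omega=\Lambda^{80}.
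$$

Let $J$ be the least integer with $q^J\Omega/(\nu K)\ge2T$. Thus $J\asymp\Lambda$.

A quantity is *negligible* if it is uniformly $O(e^{-cN})$ for an absolute constant $c>0$. It remains negligible after multiplication by $e^{C\Lambda^6}$. We regard $\Theta$ and $\omega$ as symmetric functions of the two turning points.

**Lemma 4.1.** *There are radii $R_k=\bar R_k+k\Lambda^{-4}+O(K^{-1})$ for $0\le k\le J$, and integers $m_k$ $(k\ge1)$ and $\ell_k$ $(k\ge2)$, with the following property. With $\omega_k=\omega(R_{k-1},R_k)$,*

$$
\lambda_k:=m_k\omega_k=Kq^{-k}\bar P_k+O(1),\qquad \ell_k\omega_k=\lambda_{k-1},\qquad n_k:=m_k-\ell_k\ne0 .
$$

*Proof.* Take $R_0=\bar R_0$ and $R_1=\bar R_1+\Lambda^{-4}$, and choose $m_1$ by rounding. Given $R_{k-1}$ and $\lambda_{k-1}$, let $\ell_k$ be an integer nearest to $\lambda_{k-1}/\omega(R_{k-1},\bar R_k+k\Lambda^{-4})$. Since $|\lambda_{k-1}|\asymp K$ and $\Theta_p\Theta_a\neq0$, a displacement $O(K^{-1})$ of the second radius achieves $\ell_k\omega_k=\lambda_{k-1}$. Choose $m_k$ by rounding, and add $1$ if it equals $\ell_k$. ∎

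The radii $R_k$ are thus at mutual distance at least $\Lambda^{-4}/2$, and $|m_k|\asymp|\ell_k|\asymp K$.

Define functions $\gamma_k(y,x)$ with $\gamma_k(0,0)=R_k$ by

$$
\gamma_0=R_0+\nu(y-\bar P_0x),\qquad\Theta(\gamma_{k-1},\gamma_k)=\Theta(R_{k-1},R_k)-\nu x .
$$

The orbit with turning points $\gamma_{k-1},\gamma_k$ has frequency $\omega_ke^{\nu x}$. Put

$$
\xi_k(y,x)=\frac\Omega{\partial_y\gamma_k},\qquad P_k(y,x)=-\frac{\Omega\,\partial_x\gamma_k}{\nu\,\partial_y\gamma_k}.
$$

Then $\Omega\,dy=\xi_k\,d\gamma_k+\nu P_k\,dx$, and $d\Theta=-\nu\,dx$. Consecutive pairs are therefore related by the reflection (3.1). Without arguments, $\xi_k$ and $P_k$ denote the values at $(0,0)$.

**Lemma 4.2.** *The $\gamma_k$ are holomorphic for $|y|,|x|<4$ and satisfy $|\gamma_k-R_k|\le C\nu$ there. Componentwise,*

$$
(\xi_k,P_k)(y,x)=(1+O(\Lambda\nu))(\xi_k,P_k),\qquad(\xi_k,P_k)=(1+O(\Lambda^{-2}))\frac\Omega\nu(\bar\xi_k,\bar P_k).
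$$

*Proof.* At $(0,0)$ each reflection differs by $O(\Lambda^{-3})$ from the corresponding periodic one. Part 4 of Proposition 3.2 and the discrete Gronwall inequality give a total relative error $O(J\Lambda^{-3})$. This is the second estimate.

Suppose that $|\gamma_i-R_i|\le C_0\nu$ for $i<k$. The implicit function theorem defines $\gamma_k$, with $|\gamma_k-R_k|\le CC_0\nu$. The reflections at $(y,x)$ differ from those at $(0,0)$ by $O(C_0\nu)$, so the same Gronwall argument gives the first estimate. For large $T$, it implies $|\partial_y\gamma_k|+|\partial_x\gamma_k|\le C\nu$ with $C$ independent of $C_0$. This closes the induction. ∎

Set $\delta_k=\Omega/\xi_k$ and $t_k=P_k/\lambda_k$. Then

$$
t_k=(1+O(\Lambda^{-2}))\frac{\Omega\,q^k}{\nu K},\qquad|\xi_k|\asymp Kt_k,\qquad|\delta_k|\asymp\nu q^{-k}. \tag{4.1}
$$

We work on the time interval $[0,T_1]$ with $T_1=2t_J\le CT$.

### 4.2. Oscillatory integrals

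**Lemma 4.3.** *Let $b\in C_c^N(\mathbb R)$ satisfy $|b^{(i)}|\le B\,i!\,d^{-i}$ for $i\le N$. Let $\phi$ be real near $\operatorname{supp}b$. Suppose that $\phi'$ is holomorphic with $|\phi'|\ge\Xi$ on the complex $d$-neighbourhood of $\operatorname{supp}b$. Then*

$$
\Big|\int e^{i\phi}b\Big|\le B\,|\operatorname{supp}b|\Big(\frac{2N}{d\,\Xi}\Big)^N .
$$

*Proof.* Integrate by parts $N$ times. At each point, the Taylor coefficients of $b$ and $1/\phi'$ up to order $N$ are majorised by those of $B(1-z/d)^{-1}$ and $\Xi^{-1}(1-z/d)^{-1}$. The resulting integrand is therefore at most $B\,2^NN!\,(d\Xi)^{-N}$. ∎

The hypothesis on $b$ is preserved, with $d$ replaced by $cd$, under products. It is also preserved under composition with a map that is holomorphic, with bounded derivative, on the $d$-neighbourhood. Both facts follow from the same majorants.

For amplitudes we use the submultiplicative norms

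$$
\|A\|_n=\sum_{|\alpha|\le n}\frac{\sup|\partial^\alpha A|}{\alpha!\,D^{|\alpha|}},\qquad n\le2N.
$$

Fix $\chi\in G^2$ with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $A_0=\chi(y)\chi(x)$, so that $\|A_0\|_{2N}\le2$.

Given $A$ with $\|A\|_n\le3$, we write $A'\approx A$ if

$$
\|A'-A\|_{n-5}\le C\Lambda^{-3}
$$

and $A'$ is supported in the rectangle containing $\operatorname{supp}A$, enlarged by $\Lambda^{-2}$ in the $y$ direction.

Every amplitude below arises from $A_0$ by $O(J)$ such steps. It is therefore supported in $\{|y|\le\frac32,\ |x|\le1\}$ and satisfies $\|A-A_0\|_{N+10}=O(\Lambda^{-2})$.

**Lemma 4.4.** *Let $\sigma\in\{\frac12,\frac32\}$. Let $b(y,y_0,x)=1+O(\Lambda^{-3})$ be holomorphic for $|y|,|y_0|,|x|<4$. There is $A'\approx A$ such that, for real $|y_0|\le3$,*

$$
\int(\pm(y-y_0))_+^{\sigma-1}\,b\,e^{i\Omega y}A(y,x)\,dy=\Gamma(\sigma)(\mp i\Omega)^{-\sigma}\big[e^{i\Omega y_0}A'(y_0,x)+\text{negligible}\big].
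$$

*Proof.* For $B$ supported in a fixed bounded interval, the first term of Erdélyi's expansion [Er] gives

$$
\Big|\int_0^\infty u^{\sigma-1}e^{\pm i\Omega u}B(u)\,du-\Gamma(\sigma)(\mp i\Omega)^{-\sigma}B(0)\Big|\le C\Omega^{-\sigma-1}\|B\|_{C^4}.
$$

To see this, subtract $B(0)e^{-u}$, split the integral at $u=1/\Omega$, and integrate by parts three times in the outer part.

Apply this estimate to $B(u)=b(y_0\pm u,y_0,x)A(y_0\pm u,x)$ and to its derivatives in $(y_0,x)$. The integral in the lemma becomes $\Gamma(\sigma)(\mp i\Omega)^{-\sigma}e^{i\Omega y_0}A_1$, where

$$
\|A_1-A\|_{n-4}\le C\Lambda^{-3}+C(ND)^4/\Omega\le C\Lambda^{-3}.
$$

If $y_0$ is at distance at least $\Lambda^{-2}/2$ from the $y$-range of the support, then $A_1$ is negligible by Lemma 4.3 with $d=c/D$. Multiply $A_1$ by a $G^2$ cutoff with transition width $\Lambda^{-2}/2$ to obtain $A'$. This cutoff has norm at most $2$ and equals $1$ on $\operatorname{supp}A$, so $A'\approx A$. ∎

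### 4.3. Packets

Let $|\lambda_*|\asymp K$. The *packet at $R_k$* with frequency $\lambda_*$ and amplitude $A$ is

$$
F(t,r)=\int e^{-i\lambda t}\widehat F(r,\lambda)\,d\lambda,\qquad\widehat F\big(\gamma_k(y,x),\lambda_*e^{\nu x}\big)=e^{i\Omega y}A(y,x),
$$

with $\widehat F=0$ outside this chart. Its *time* is $t_*=P_k/\lambda_*$. Note that $c\Lambda^{107}\le|t_*|\le CT$.

At fixed $r$ we have $\Omega\,\partial_\lambda y=P_k(y,x)/\lambda=t_*(1+O(\Lambda\nu))$ and $|\partial_\lambda x|\le C|t_*|/\Omega$. Consequently,

$$
(T_0-i\partial_\lambda)\widehat F=t_*e^{i\Omega y}A',\qquad A'\approx A. \tag{4.2}
$$

**Lemma 4.5.** *A packet at $R_k$ is supported in $|r-R_k|\le C\nu$, and $\|F\|_{L^2(dt\,dr)}\ge T^{-C}$. Its Fourier transform in $r$ is negligible for $|\xi|\le|\xi_k|/2$. Finally,*

$$
|F(t,r)|\le e^{-N}\Big(\frac\kappa{|1-t/t_*|}\Big)^N\qquad\text{if }|1-t/t_*|\ge\kappa. \tag{4.3}
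$$

*Proof.* The first two claims follow from Lemma 4.2 and Plancherel. For the other two, apply Lemma 4.3 in the variable $y$ with $d=c/D$.

For the Fourier transform, the phase $\Omega y-\xi\gamma_k$ has derivative $\Omega(1-\xi/\xi_k(y,x))$ at fixed $x$.

For (4.3), fix $r$. Then $x$ is a holomorphic function of $y$ with bounded derivative, because $|\partial_x\gamma_k|\asymp\nu$. The phase $\Omega y-\lambda t$ has derivative $\Omega(1-t\lambda/P_k(y,x))$. Its modulus is at least $\frac12\Omega|1-t/t_*|$, since $\Lambda\nu\ll\kappa$. ∎

## 5. Echoes between turning points

### 5.1. Emission

An *orbit wave of step $k$* with amplitude $A$ is the free solution $He^{im_k(\theta-\omega t)}$ defined as follows. On the orbit with turning points $\gamma_{k-1}(y,x)$ and $\gamma_k(y,x)$ we set $H=e^{i\Omega y}A(y,x)$, and $H=0$ elsewhere.

**Lemma 5.1.** *The force of an orbit wave of step $k$ is $\mathsf cF_k+\mathsf c^\flat F_k^\flat$ up to a negligible error. Here $F_k$ is a packet at $R_k$ and $F_k^\flat$ is a packet at $R_{k-1}$. Both have frequency $\lambda_k$ and amplitude $\approx A$, and $T^{-C}\le|\mathsf c|,|\mathsf c^\flat|\le T^C$.*

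*Proof.* In (2.1), use $y$ and $\lambda=m_k\omega=\lambda_ke^{\nu x}$ as variables. This gives

$$
\widehat F(R,\lambda)=R^{-2}\int G(y,x)\sin\big(m_k\vartheta(R,\gamma_{k-1},\gamma_k)\big)e^{i\Omega y}A(y,x)\,dy .
$$

By Lemma 4.2, $G$ is holomorphic and $G=G_0(1+O(\Lambda\nu))$ with $|G_0|\asymp|\delta_k|K^{-2}$.

Suppose first that $R=\gamma_j(y_0,x)$ with $j\in\{k-1,k\}$ and $|y_0|\le3$. By (A1), the sine equals $b_0(\pm(y-y_0))_+^{1/2}b$. Here $b=1+O(K^2\nu)$ is holomorphic and $|b_0|\asymp K|\delta_j|^{1/2}$. Lemma 4.4 with $\sigma=3/2$ produces the two packets.

Every other $R$ is at distance at least $c|\delta_k|$ from both turning points on $\operatorname{supp}A$. The sine then vanishes identically or is holomorphic on a fixed complex neighbourhood of the support. It is bounded there, since by (A3) $\vartheta$ varies by $O(|\delta_k|^{1/2})\ll K^{-1}$. By Lemma 4.3 the integral is negligible. ∎

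### 5.2. Relays

For $2\le k\le J$, let $e$ and $e'$ denote the turning points near $R_{k-1}$ and $R_k$. Define

$$
g_k=\chi_k\,e^{in_k(\theta-\omega T_0)},\qquad\chi_k=\chi\Big(\frac{e-R_{k-1}}\kappa\Big)\chi\Big(\frac{e'-R_k}\kappa\Big).
$$

We call $g_k$ a *relay*. Its free evolution and its response to a force $F$ are

$$
g_k(t)=\chi_ke^{in_k(\theta-\omega(t+T_0))},\qquad\mathcal K_kF=F\big[\mathcal D[F\,\partial_wg_k(\cdot)]\big].
$$

The operator $\mathcal K_k$ has norm at most $T^C$ on bounded functions on $[0,T_1]$. Write $p_*<a_*$ for the radii $R_{k-1},R_k$ in increasing order.

A relay is already phase mixed at time zero, so it exerts almost no force.

**Lemma 5.2.** *The force $F[g_k(t)]$ is negligible for $t\ge0$.*

*Proof.* Let $R\le(p_*+a_*)/2$. In the coordinates (A2), the region $\{r<R\}=\{p+u^2<R\}$ does not involve $a$. Apply Lemma 4.3 in $a$, with phase $-n_k\omega(t+T_0)$, $d=\Lambda^{-14}$ and $\Xi=cT_0$.

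For larger $R$, use that $g_k(t)$ has zero total mass. Integrate over $\{r>R\}$ instead and exchange the roles of $p$ and $a$. ∎

**Proposition 5.3.** *Let $F$ be a packet at $R_j$ with frequency $\lambda_*$ and amplitude $A$. On $[0,T_1]$ the following hold.*

*(a) If $j\notin\{k-1,k\}$, then $\mathcal K_kF$ is negligible.*

*(b) If $j=k-1$ and $\lambda_*=\lambda_{k-1}$, then $\mathcal K_kF=\mathsf cF_k+\mathsf c^\flat F_k^\flat$ up to a negligible error. The packets are located as in Lemma 5.1 and have frequency $\lambda_k$. Their amplitudes arise from $A$ by a bounded number of steps $\approx$. Moreover $T^{-C}\le|\mathsf c|\le T^C$ and $|\mathsf c^\flat|\le T^C$.*

*Proof.* Write $n=n_k$. Then $\partial_wg_k(s)=e^{in(\theta-\omega(s+T_0))}b(s)$, where

$$
b(s)=in\chi_k\big(\theta_w-(s+T_0)\omega_Ew\big)+w\,\partial_E\chi_k .
$$

Hence $\mathcal K_kF=F[v]$ with

$$
v(t,z)=e^{in(\theta-\omega(t+T_0))}\int_0^t(Fb)(t-\tau,\Phi_{-\tau}z)\,d\tau. \tag{5.1}
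$$

The function $v(t)$ has zero total mass, because its source is a $w$-derivative. By (4.3), $v$ is negligible if $t_*<0$, and also for $t\le(1-\kappa)t_*$. So assume $t_*>0$.

*Step 1. The force is negligible for $|t-t_*|\le\kappa t_*$.* Put $\varrho=\Lambda^{-4}/10$, and let $R$ be the radius at which the force is measured.

Suppose first that $R$ and the support of $F$ both lie below $a_*-\varrho$. Use the coordinates (A2), with $u'$ for the point $z$ and $u$ for $\Phi_{-\tau}z$. Then

$$
\tau=\frac{\theta(u')-\theta(u)+2\pi l}\omega,\qquad l=0,1,2,\dots,
$$

with $u<u'$ when $l=0$.

If $l>\lceil\kappa\omega_kt_*\rceil$, then $t-\tau<(1-\kappa)t_*$, and the contribution is negligible by (4.3). In the other terms $\tau\le C\kappa t_*<t$. Each of them contributes to $R^2F[v](t,R)$ an expression

$$
\int\widehat F(p+u^2,\lambda)\,e^{-i\lambda t}\Big[\int e^{i\phi}B\,da\Big]du\,du'dp\,d\lambda,\qquad\phi=\lambda\tau-n\omega(t+T_0).
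$$

The outer region of integration does not depend on $a$. The factor $B$ is the product of $e^{in\theta(u')}$, $b(t-\tau)$ and Jacobians. By (A2), it satisfies the hypothesis of Lemma 4.3 with $d=\Lambda^{-14}$ and a bound $T^C$. Moreover,

$$
\partial_a\phi=-n\omega_a(t+T_0)+O\big(K(\kappa t_*+\Lambda^4)\big).
$$

Since $|n|\ge1$ and $K\kappa=\Lambda^{-1}$, we have $|\partial_a\phi|\ge ct_*$. The inner integral is therefore negligible.

If $R$ and the support of $F$ both lie above $p_*+\varrho$, integrate over $\{r>R\}$ and exchange $p$ and $a$. These two cases cover (a), since a packet outside the orbits of the relay does not act on it.

In (b), one configuration remains: the packet sits at one turning point and $R$ is near or beyond the other. By symmetry, assume that $R_{k-1}=p_*$ and $R>a_*-\varrho$. Integrate over $\{r>R\}$, using the apocentre chart for $z$ and the pericentre chart for $\Phi_{-\tau}z$. Discard the terms with large $l$ as before.

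Now fix $u,u',a,\lambda$, and replace $p$ by $y$ through $p+u^2=\gamma_{k-1}(y,x)$. The phase is $\phi=\Omega y+\lambda\tau-n\omega(t+T_0)$. By (3.1),

$$
\xi_{k-1}=(P_{k-1}-P_k)\Theta_p=\omega_p(m_kt_k-\ell_kt_{k-1}).
$$

It follows that

$$
\frac{\partial_y\phi}{\partial_y\gamma_{k-1}}=\xi_{k-1}-n\omega_pt_{k-1}+o(Kt_k)=\omega_pm_k(t_k-t_{k-1})+o(Kt_k).
$$

By (4.1) and $q>1$, we obtain $|\partial_y\phi|\ge c\Omega$. Lemma 4.3 with $d=c/D$ completes Step 1.

*Step 2. The outgoing wave.* Let $t\ge(1+\kappa)t_*$. By (4.3), we may extend the integral in (5.1) to all of $\mathbb R$. Up to a negligible error,

$$
v(t)=\sum_\ell H_\ell\,e^{i(\ell+n)(\theta-\omega t)},\qquad H_\ell=e^{-in\omega T_0}\int_0^{2\pi}e^{-i\ell\theta}\big[b(-i\partial_\lambda)\widehat F\big](r,\ell\omega)\,d\theta .
$$

At most one $\ell$ contributes. Indeed, $\widehat F$ is supported in a frequency interval of length $O(K\nu)$, and for $|\ell|\le CK$ the product $\ell\omega$ varies by $O(K\kappa)$ on $\operatorname{supp}\chi_k$.

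In case (a), fix the orbit and integrate in $y$, where $r=\gamma_j(y,x)$. The packet is away from the turning points. By (A3), the kernel is holomorphic and $O(T^C)$ on a fixed neighbourhood of $\operatorname{supp}A$. Lemma 4.3 shows that $H_\ell$ is negligible. This proves (a).

In case (b), the contributing index is $\ell=\ell_k$, so that $\ell+n=m_k$. The condition $\ell\omega=\lambda_{k-1}e^{\nu x}$ means $\omega=\omega_ke^{\nu x}$. If the turning point $e$ is not of the form $\gamma_{k-1}(y_0,x)$ with $|y_0|\le3$, the argument just given, now using (A1), shows that $H_\ell$ is negligible.

Otherwise the turning points are $\gamma_{k-1}(y_0,x)$ and $\gamma_k(y_0,x)$, and $\chi_k=1$ near this orbit. Put $\tilde\vartheta=|\vartheta-\theta_e|$, and let $w_+$ be the velocity on the branch $\theta=\theta_e+\tilde\vartheta$. Adding the two branches gives

$$
H_\ell=in\,e^{-in\omega T_0-i\ell\theta_e}\int\frac{2\omega}{|w|}\Big[\theta_w\cos(\ell\tilde\vartheta)\,\widehat F+i\omega_Ew_+\sin(\ell\tilde\vartheta)\,(T_0-i\partial_\lambda)\widehat F\Big]dr .
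$$

By (A1), up to holomorphic factors $1+O(\Lambda^{-3})$,

$$
\theta_w\cos(\ell\tilde\vartheta)\sim-\omega e_E,\qquad w_+\sin(\ell\tilde\vartheta)\sim2\lambda_{k-1}(r-e),\qquad r-e\sim\delta_{k-1}(y-y_0).
$$

The factor $e^{-in\omega T_0}$ is constant to the same accuracy, because $KT_0\nu=\Lambda^{-5}$.

Use (4.2), and apply Lemma 4.4 with $\sigma=1/2$ to the first term and $\sigma=3/2$ to the second. Comparing the two constants in that lemma shows that the extra factor $r-e$ contributes $i/(2\xi_{k-1})$. Up to a common factor of modulus $\asymp|n||\xi_{k-1}|^{-1/2}$, the two coefficients are therefore

$$
-\omega e_E\qquad\text{and}\qquad-\frac{\omega_E\lambda_{k-1}t_{k-1}}{\xi_{k-1}}=\frac{\omega\Theta_EP_{k-1}}{\xi_{k-1}} .
$$

Both are $O(1)$. Their sum is $\omega\mathfrak E/\xi_{k-1}$, which is bounded away from zero by Proposition 3.2 and Lemma 4.2. Hence

$$
H_\ell=\mathsf c_0e^{i\Omega y_0}A'(y_0,x)+\text{negligible},\qquad|\mathsf c_0|\asymp|n||\xi_{k-1}|^{-1/2},
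$$

where $A'$ arises from $A$ by a bounded number of steps $\approx$. Thus $v(t)$ is $\mathsf c_0$ times an orbit wave of step $k$, up to a negligible error.

*Step 3. Conclusion of (b).* For $t\ge(1+\kappa)t_{k-1}$, Lemma 5.1 gives the required form. For earlier times, $\mathcal K_kF$ is negligible. So is $F_k$, since $t_k/t_{k-1}=q+o(1)$.

The packet $F_k^\flat$ has time $t_{k-1}\ell_k/m_k$, and $|\ell_k/m_k-1|\ge c/K\gg\kappa$. By (4.3), it is negligible on one side of $(1+\kappa)t_{k-1}$. We keep it if $\ell_k/m_k>1$, and otherwise set $\mathsf c^\flat=0$. ∎

## 6. The nonlinear cascade

### 6.1. The multilinear term

Let $g_1,\dots,g_J$ be complex functions supported in $\Sigma$. For nonempty $I\subset\{1,\dots,J\}$, define recursively

$$
f_{\{k\}}=\mathcal R[g_k\circ\Phi_{-t}],\qquad f_I=\mathcal R\sum_{I=I'\sqcup I''}\mathcal D\big[F[f_{I'}]\,\partial_wf_{I''}\big]. \tag{6.1}
$$

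The sum runs over ordered pairs of nonempty sets. The function $f_I$ is symmetric and multilinear in $(g_k)_{k\in I}$. By (2.3) and induction,

$$
\|f_I\|_{C^{J+3-|I|}}\le e^{(2|I|-1)\Lambda^{7/2}}\prod_{k\in I}\|g_k\|_{C^{J+2}}. \tag{6.2}
$$

This is at most $e^{\Lambda^5}$ if every factor in the product is at most $e^{\Lambda^2}$. Write $\mathcal F(g_1,\dots,g_J)=F[f_{\{1,\dots,J\}}]$.

Now let $g_1$ be the initial value of the orbit wave of step $1$ with amplitude $A_0$, and let $g_2,\dots,g_J$ be the relays. The functions $p,a,\theta$ are $G^2$ near the chosen orbits, and all our scales are absolute powers of $\Lambda$. The chain rule gives an absolute constant $A_1\ge3$ such that

$$
|\partial^\alpha g_k|\le\Lambda^{A_1|\alpha|},\qquad|\alpha|\le2N. \tag{6.3}
$$

**Proposition 6.1.** *For this choice, $\mathcal F(g_1,\dots,g_J)=\mathsf c_JF_J+\mathsf c_J^\flat F_J^\flat$ up to a negligible error. Here $F_J$ is a packet at $R_J$ with time $t_J$, $F_J^\flat$ is a packet at $R_{J-1}$, and $e^{-C\Lambda^2}\le|\mathsf c_J|\le e^{C\Lambda^2}$.*

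*Proof.* We first treat sets that do not contain $1$. For $k\ge2$, Lemma 5.2 and (2.2) show that $f_{\{k\}}-g_k(t)$ and $F[f_{\{k\}}]$ are negligible.

By induction in (6.1), $f_I$ is negligible whenever $1\notin I$ and $|I|\ge2$. Each step of this induction multiplies the bound by at most $e^{2\Lambda^5}$, so the total loss is $e^{C\Lambda^6}$. Interpolating once with (6.2), we find that these $f_I$ and the differences $f_{\{k\}}-g_k(t)$ are also negligible in $C^1$.

Now let $1\in I$ and $|I|\ge2$. In (6.1), the terms with $1\notin I'$ are negligible, and so are the terms with $1\in I'$ and $|I''|\ge2$. Hence

$$
f_I=\mathcal Rv_I,\qquad F[v_I]=\sum_{k\in I\setminus\{1\}}\mathcal K_kF[f_{I\setminus\{k\}}]+\text{negligible}.
$$

We claim that, up to negligible errors,

$$
F[f_I]=\begin{cases}\mathsf c_kF_k+\mathsf c_k^\flat F_k^\flat&\text{if }I=\{1,\dots,k\},\\0&\text{otherwise,}\end{cases}
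$$

with $T^{-Ck}\le|\mathsf c_k|\le T^{Ck}$ and $|\mathsf c_k^\flat|\le T^{Ck}$.

All packets vanish on $[R_-,R_+]$. By (2.2), $\mathcal R$ therefore changes a force of this form only negligibly. For $I=\{1\}$ the claim follows from Lemma 5.1.

In the inductive step, only terms with $I\setminus\{k\}=\{1,\dots,j\}$ for some $j<k$ can matter. The force $F[f_{I\setminus\{k\}}]$ then consists of packets at $R_j$ and $R_{j-1}$. By Proposition 5.3(a), $\mathcal K_k$ maps both to negligible functions, except for the packet at $R_j$ when $k=j+1$. That case is Proposition 5.3(b).

Each step multiplies earlier errors by at most $T^C$, so they remain negligible after $J$ steps. ∎

### 6.2. The nonlinear solution

**Lemma 6.2.** *Let $\zeta$ be real and supported in $\operatorname{supp}\psi$, with $\|\zeta\|_{C^{J+2}}\le e^{\Lambda^2}$. Let $0<\varepsilon\le e^{-\Lambda^6}$. The solution with datum $f_*+\varepsilon\zeta$ exists on $[0,T_1]$, and*

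$$
\Big\|f-f_*-\sum_{n=1}^J\varepsilon^nf_n\Big\|_\infty\le\varepsilon^{J+1}e^{C\Lambda^5},\qquad f_n=\frac1{n!}f_{\{1,\dots,n\}}(\zeta,\dots,\zeta).
$$

*Proof.* Let $f_{\rm app}=f_*+\sum_{n\le J}\varepsilon^nf_n$. By (6.1) and (6.2), it solves (1.1) up to a residual of size $\varepsilon^{J+1}e^{3\Lambda^5}$.

The classical solution $f$ persists as long as its support stays in $\Sigma$. Put $Y=f-f_{\rm app}$, and assume as a bootstrap hypothesis that $\|Y\|_\infty\le\varepsilon$. Then

$$
\|F[f]-F[f_*]\|_{C^1}+\|f_{\rm app}-f_*\|_{C^1}\le\beta:=C\varepsilon e^{\Lambda^5}.
$$

By variation of constants and Lemma 2.3, the characteristics of $f$ stay within $CT^2\beta$ of those of $\Phi$. In particular, the support stays in the interior of $\Sigma$.

Along the characteristics of $f$, the derivative of $Y$ equals $F[Y]\partial_wf_{\rm app}$ plus the residual. Replace $f_{\rm app}$ by $f_*$, and replace these characteristics by $\Phi$. Since $\|F[Y]\|_{C^1}\le C\|Y\|_\infty$, we obtain

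$$
Y=v+\mathcal D\big[F[Y]\partial_wf_*\big],\qquad\|v\|_\infty\le CT^3\beta\|Y\|_\infty+CT\varepsilon^{J+1}e^{3\Lambda^5}.
$$

By (2.2), $\|Y\|_\infty\le T^C\|v\|_\infty$. The first term can be absorbed because $T^C\beta\ll1$. This gives the stated bound and improves the bootstrap hypothesis. ∎

### 6.3. Proof of the main theorem

*Step 1. A lower bound for the multilinear term.* For each of the four radii $\bar R_k$, fix a cutoff that belongs to every $G^s$ with $s>1$, equals $1$ near that radius, and vanishes near the other three. Let $[r_1,r_2]\subset(0,\infty)$ contain their supports, and let $\tilde\chi$ be the cutoff at $\bar R_J$. Let $\Pi$ be the Fourier projection in $r$ onto $|\xi|\ge T$.

By Lemma 4.5, there is a time $t$ with $|t-t_J|\le\kappa t_J$ and $\|F_J(t)\|_{L^2}\ge T^{-C}$. Put $t'=T_1$, so that $t,t'\in[T,CT]$, and define the seminorm

$$
[G]=\big\|\Pi\big(\tilde\chi\,(G(t)-G(t'))\big)\big\|_{L^2}.
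$$

We have $\tilde\chi F_J=F_J$ and $\tilde\chi F_J^\flat=0$. Since $|\xi_J|\ge2T$, Lemma 4.5 shows that $(1-\Pi)F_J(t)$ and $F_J(t')$ are negligible. Proposition 6.1 therefore gives

$$
[\mathcal F(g_1,\dots,g_J)]\ge e^{-C\Lambda^2}.
$$

*Step 2. Entire real inputs.* Put $B=\Lambda^{A_1+1}$. Let $h_k$ be the truncation of $g_k$ to Fourier frequencies of modulus at most $B$ in $(r,w,L)$. Then $h_k$ is entire, with $|h_k(z)|\le CB^3e^{B|\operatorname{Im}z|}$. By (6.3),

$$
\|g_k-h_k\|_{C^{J+2}}\le CB^{J+5}(C/\Lambda)^{2N}\le e^{-N}.
$$

Since $\psi g_k=g_k$, (6.2) shows that replacing each $g_k$ by $\psi h_k$ changes $\mathcal F$ negligibly.

The real and imaginary parts of $h_k$ on $\mathbb R^3$ extend to entire functions with the same bounds. By multilinearity, we can replace each $h_k$ by one of them and lose at most a factor $2^J$. We thus have real $h_k$ with

$$
[\mathcal F(\psi h_1,\dots,\psi h_J)]\ge e^{-C\Lambda^2}.
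$$

*Step 3. Averaging over signs.* Let $\varepsilon=e^{-B^2}$. For $\sigma\in\{\pm1\}^J$, define

$$
h_\sigma=\varepsilon\sum_{k=1}^J\big(\|h_k\|_{L^\infty(\mathbb R^3)}+\sigma_kh_k\big).
$$

This function is nonnegative on $\mathbb R^3$, and $|h_\sigma|\le T^{-1}$ for $|\operatorname{Im}z|\le\Lambda$. Also $\|\varepsilon^{-1}\psi h_\sigma\|_{C^{J+2}}\le e^{C\Lambda\log\Lambda}$, so Lemma 6.2 applies. Let $F_\sigma$ be the force of the solution with datum $f_*+\psi h_\sigma$.

The term of order $n$ in Lemma 6.2 is a polynomial of degree at most $n$ in $\sigma$. Averaging against $\sigma_1\cdots\sigma_J$ removes all terms of order less than $J$. At order $J$, it retains only the terms in which each $h_k$ occurs exactly once. Therefore

$$
2^{-J}\sum_\sigma\sigma_1\cdots\sigma_J\,F_\sigma=\varepsilon^J\mathcal F(\psi h_1,\dots,\psi h_J)+O\big(\varepsilon^{J+1}e^{C\Lambda^5}\big).
$$

For at least one $\sigma$, we conclude that

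$$
[F_\sigma]\ge\varepsilon^Je^{-C\Lambda^2}\ge e^{-C\Lambda^{2A_1+3}} .
$$

Take $h=h_\sigma$ and $A_*=2A_1+4$. Since $[G]\le C\|G(t)-G(t')\|_\infty$, this proves (1.2).

Finally, for a function $G$ on $[r_1,r_2]$ and some $\rho'>0$ depending on $s$ and $\rho$,

$$
\|\Pi(\tilde\chi G)\|_{L^2}\le\inf_nT^{-n}\|\partial_r^n(\tilde\chi G)\|_{L^2}\le C\|G\|_{s,\rho}\inf_n\frac{n!^s}{(\rho'T)^n}\le Ce^{-cT^{1/s}}\|G\|_{s,\rho}.
$$

This proves (1.3). ∎

*Proof of Corollary 1.2.* Choose $1<s'<\min\{s,2\}$ and an orbit in $\mathcal U$ with turning points $p_0<a_0$. For small $d>0$, the Kepler orbit with turning points $p_0-d$ and $a_0+d$ also lies in $\mathcal U$.

By Lemma 2.2(b), there is a stable $G^{s'}$ shell supported on orbits in $\mathcal U$, with $[R_-,R_+]\subset(p_0-d,a_0+d)$ and with arbitrarily small norm. Since $s'<s$, we can arrange $\|f_*\|_{s,\rho}\le\varepsilon_0/2$.

The orbit of the shell potential with turning points $p_0-d$ and $a_0+d$ is crossing. It tends to the corresponding Kepler orbit as the mass of the shell tends to zero. Choose $\psi\in G^{s'}$ equal to $1$ near it and supported on orbits in $\mathcal U$. Theorem 1.1 gives the required data $f_0=f_*+\psi h$.

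A uniform bound $Ce^{-t^\delta}$ would imply $\|F(t)-F(t')\|_\infty\le2Ce^{-T^\delta}$. This contradicts (1.2) for large $T$. ∎

## Appendix A. The period of very eccentric orbits

*Proof of Lemma 3.1.* The set $\mathcal O$ is connected, and the six functions are quotients of analytic functions. It suffices to find one point at which they are all defined and nonzero. We look for it as $a\to\infty$.

For $r\ge R_+$, a crossing orbit coincides with the Kepler orbit of mass $M_+$ that has the same $E$ and $L$. Let $\tilde p$ be the pericentre of this Kepler orbit and $w_K$ its radial velocity. With $C_0=\pi/\sqrt{2M_+}$,

$$
\mathsf T=C_0(a+\tilde p)^{3/2}+2\Delta(E,L),\qquad\Delta=\int_p^{R_+}\frac{dr}{|w|}-\int_{\tilde p}^{R_+}\frac{dr}{|w_K|}.
$$

The delay $\Delta$ is analytic near $(0,L)$ for $0<L<L_*:=2MR_-+2U_0R_-^2$.

The quantities $E$, $L$ and $\tilde p$ are analytic in $(p,1/a)$. At $1/a=0$ they equal $0$, $2M_+b$ and $b$, where

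$$
b=\frac{Mp+U_0p^2}{M_+}.
$$

We use $b$ as a coordinate in place of $p$. This does not change $Z$. Setting $\Delta_0(b)=2\Delta(0,2M_+b)/C_0$, we have

$$
\mathsf T/C_0=a^{3/2}+\tfrac32ba^{1/2}+\Delta_0(b)+O(a^{-1/2}).
$$

Since $Z=\mathsf T\mathsf T_{ab}/(\mathsf T_a\mathsf T_b)-1$, this gives

$$
Z=-\tfrac23-\tfrac29\Delta_0'(b)\,a^{-1/2}+O(a^{-1}).
$$

The remainders are analytic in $(b,a^{-1/2})$, so the expansions can be differentiated.

Suppose that $\Delta_0'(b)\Delta_0''(b)\ne0$. As $a\to\infty$,

$$
\Theta_a\sim\Theta_b\sim\frac3{2a},\qquad Z_b\sim-\tfrac29\Delta_0''a^{-1/2},\qquad Z_a\sim\tfrac19\Delta_0'a^{-3/2}.
$$

Thus $Z_b\Theta_a-Z_a\Theta_b\ne0$, which means $\mathcal C\ne0$. Along a curve of constant $L$ we have $db/da=O(a^{-2})$, so $Z_E/a_E\sim Z_a\ne0$. All six functions are therefore nonzero for large $a$.

Such a value of $b$ exists unless $\Delta(0,\cdot)$ is affine. To exclude this, write

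$$
\Delta(0,L)=\int_p^{R_-}\frac{r\,dr}{\sqrt{2U_0r^2+2Mr-L}}+\int_{R_-}^{R_+}\frac{r\,dr}{\sqrt{2Mr-2r^2U_*-L}}-\frac{(M_+R_++L)\sqrt{2M_+R_+-L}}{3M_+^2}.
$$

The function $-rU_*$ is positive and nondecreasing, since its derivative is $\int_r^\infty\mathsf m'(r')\,dr'/r'$. Hence $2Mr-2r^2U_*$ increases from $L_*$ to $2M_+R_+$ on $[R_-,R_+]$. The last two terms are therefore real analytic for all $L<L_*$.

The first term equals

$$
\frac{\sqrt{L_*-L}}{2U_0}-\frac M{(2U_0)^{3/2}}\operatorname{arcosh}\frac{2U_0R_-+M}{\sqrt{M^2+2U_0L}} .
$$

It is real analytic on $(-M^2/(2U_0),L_*)$ and tends to $-\infty$ at the left endpoint. The analytic continuation of $\Delta(0,\cdot)$ is thus unbounded on a bounded interval, so $\Delta(0,\cdot)$ is not affine. ∎
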